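# UNIVERSAL DIFFUSION AND LÉVY FLIGHTS IN THE NOISY STANDARD MAPPING

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard mapping with weak Gaussian noise is studied at large values of the stochasticity parameter $\epsilon$. For noise variance of order $\epsilon^{-4}$, the ratio of the diffusion coefficient to its quasi-linear value is proved to have a universal limit, given exactly by a variational problem for the Hénon mapping. The rescaled velocity converges to a Lévy process whose jumps are determined by the same problem. The formula for the diffusion coefficient remains an asymptotic upper bound for arbitrarily weak noise, when accelerator modes of all orders may contribute.

## 1. Introduction

The standard mapping with noise,

$$v_t-v_{t-1}=-\epsilon\sin x_{t-1}+\delta v_{t-1},\qquad x_t-x_{t-1}=v_t+\delta x_t,\tag{1}$$

is a basic model of transport in a phase space with both stochastic and regular regions [1]. The variables $\delta v_t$ and $\delta x_t$ are independent, centered and normal, with variances $\rho$ and $\sigma$. The initial point is uniform modulo $2\pi$, and the diffusion coefficient is $D=\lim_{t\to\infty}\mathsf E(v_t-v_0)^2/2t$.

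Rechester and White [2] found that $D$ oscillates about $D_{ql}=\epsilon^2/4$. Karney, Rechester and White [3] showed that accelerator modes add a term proportional to $1/\sigma$. They observed that for

$$\epsilon=2\pi n+4K/(\pi n),\qquad n\gg1,\tag{2}$$

the first-order modes are described by the Hénon mapping [4]

$$H:\qquad Y_1=Y_0+2(X_0^2-K),\qquad X_1=X_0+Y_1,\tag{3}$$

and they estimated the relative size of the new term as $1/(\sigma\epsilon^4)$. These conclusions rest on scaling arguments and computation. The coefficient depends on a distribution of exit times $p(t)$ which was left undetermined, and the rest of phase space was assumed to lose its correlations quickly.

The Hénon limit and the trapping near the islands were later examined in detail, largely numerically [5–7], as was the cutoff of anomalous diffusion by noise [8]. Rigorous results at large $\epsilon$ include Lyapunov exponents with noise [9], a central limit theorem for times up to a small power of $\epsilon$ [10], and positive metric entropy [11]. None of these determines $D$. For a fixed steady flow, Zlatoš [12] obtained the coefficient of the analogous $1/\sigma$ term from the first integrals in $H^1$; see also [13, 14]. In our problem the mapping and the noise vary together, and an estimate uniform in both is needed.

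We shall find the coefficient exactly, together with the limiting distribution of the velocity. Put

$$\eta=\rho+\sigma\le1,\qquad \gamma=\rho/\eta,\qquad s=\eta\epsilon^4,$$

and fix $\gamma\in[0,1]$. The case computed in [3] is $\gamma=0$.

The relevant scales are easily seen. An island of width $1/\epsilon$ holds a particle for a time $1/(\eta\epsilon^2)$. When $s$ is of order one, a flight of length $\epsilon^3$ therefore occurs about once in $\epsilon^4$ steps. In that time ordinary diffusion also covers a distance $\epsilon^3$.

Let $\mathcal V$ be the space of functions $\phi\in H^1(\mathbb R^2)$ with $\phi\circ H=\phi$, and let

$$\mathcal D(\phi)=\frac12\int\big[(1-\gamma)|\phi_X|^2+\gamma|\phi_X+\phi_Y|^2\big]\,dX\,dY.\tag{4}$$

The form $\mathcal D$ on $\mathcal V$ has real orthonormal eigenfunctions $u_j$ with eigenvalues $\lambda_j>0$ (section 4). Define

$$A_j=\Big(\int u_j\Big)^2,\qquad \Phi(K)=\sum_j\frac{A_j}{\lambda_j}=\sup_{\phi\in\mathcal V\ \rm real}\Big\{2\int\phi-\mathcal D(\phi)\Big\}.\tag{5}$$

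These quantities depend only on $K$ and $\gamma$. We set $\Phi(\pm\infty)=0$.

**Theorem 1.** *Let $\epsilon\to\infty$ with $K$ fixed in (2), and let $s$ tend to a finite positive limit, again called $s$. Then*

$$\frac D{D_{ql}}\to1+\frac{512}{\pi^2}\,\frac{\Phi(K)}s.\tag{6}$$

*The finite-dimensional distributions of $V_\tau=\epsilon^{-3}(v_{\lfloor\tau\epsilon^4\rfloor}-v_0)$ converge to those of the Lévy process with characteristic function $e^{-\tau\Psi(\theta)}$, where*

$$\Psi(\theta)=\frac{\theta^2}4+\frac8{\pi^2}\sum_j\frac{A_j\omega_j\theta^2}{\omega_j^2+\theta^2},\qquad \omega_j=\frac{s\lambda_j}{16}.\tag{7}$$

**Theorem 2.** *Let $\epsilon\to\infty$, let $n$ in (2) be the integer nearest to $\epsilon/2\pi$, and let $\eta\in(0,1]$ vary in any way.*

*(a) If $s\to\infty$, or if $|K|\to\infty$ with $s$ bounded away from zero, then $D/D_{ql}\to1$ and the limit of $V$ is Brownian, with $\Psi=\theta^2/4$.*

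*(b) If $K\to K_*\in[-\infty,\infty]$, then*

$$D\le(1+o(1))\frac{\epsilon^2}4+\Big(\frac{128}{\pi^2}\Phi(K_*)+o(1)\Big)\frac1{\eta\epsilon^2}.\tag{8}$$

*(c) If $K\in(0,1)\setminus\{\frac14,\frac{25}{64},\frac9{16}\}$ is fixed, then $\Phi(K)>0$, and $D$ lies between two positive constant multiples of $\epsilon^2+1/(\eta\epsilon^2)$.*

Section 2 treats the short-time correlations. Section 3 contains the main estimate, which confines the long-time correlations to regions of width $1/\epsilon$. The space $\mathcal V$ is described in section 4. The limits of $D$ and of the velocity are obtained in sections 5 and 6, and weaker noise is considered in section 7. Section 8 collects the conclusions.

## 2. The correlation function

We use the coordinates $z=(y,x)$, $y=x-v$, on the torus, whose area is normalized to one. The mean is $\langle\cdot\rangle$, the $L^2$ norm is $\|\cdot\|$, and the area of a set $E$ is $|E|$. Let $h=\epsilon^{-2}$. Until section 7 we assume $s\ge s_0>0$. Constants $C$ are independent of $\epsilon$ and $\eta$, and $\epsilon$ is large.

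The noiseless mapping is $T(y,x)=(x,f(x)-y)$ with $f(x)=2x-\epsilon\sin x$. We write $T^kz=(x_{k-1},x_k)$. Along a one-parameter family of orbits the derivatives obey

$$x'_{k+1}=(2-\epsilon\cos x_k)\,x'_k-x'_{k-1}.\tag{9}$$

After each application of $T$ the noise adds $\delta x\,(1,1)+\delta v\,(0,1)$. Choose $\kappa\in\{0,1\}$ so that the term along $\mathbf e=(\kappa,1)$ has variance at least $\eta/2$.

Let $U\phi=\phi\circ T$, and let $N$ be the average over one noise displacement. The transition operator is $P=UN$. The operator $N$ multiplies the Fourier mode $\mathbf k$ by $e^{-p}$, where $p=\frac12[\sigma(k_1+k_2)^2+\rho k_2^2]$. Define

$$\mathcal E(\phi)=\|\phi\|^2-\|N\phi\|^2,\qquad Q(\phi)=\|\phi-U\phi\|^2+\mathcal E(\phi).$$

Comparison of Fourier multipliers gives

$$\|(1-N)\phi\|^2\le\mathcal E(\phi),\qquad \|\phi(\cdot+t\mathbf e)-\phi\|^2\le C(1+t^2/\eta)\,\mathcal E(\phi).\tag{10}$$

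Put $a=-\sin x$, and let $\chi$ be the solution of $\chi-P\chi=a$ with zero mean. Its existence is shown in section 5. Then $v_t+\epsilon\chi(z_t)$ is a martingale with increments $\delta v_t+\epsilon[\chi(z_{t+1})-P\chi(z_t)]$. The two terms are uncorrelated, because $z_t$ is uniform and independent of the new noise. Hence

$$D=\tfrac12\rho+\tfrac12\epsilon^2\mathcal E(\chi)=\tfrac12\rho+\epsilon^2\big(\tfrac14+\langle aP\chi\rangle\big).\tag{11}$$

The term $\langle aP\chi\rangle$ represents the sum of the correlations $\langle aP^ja\rangle$ over $j\ge1$. We now show that

$$\langle aP^ja\rangle\to0\quad(1\le j\le4),\qquad \|P^5a\|+\|P^{*5}a\|\to0.\tag{12}$$

When the noise values are frozen, an orbit satisfies $x_{k+1}=f(x_k)-x_{k-1}+\text{const}$. Suppose that $x_0$ and $x_1$ are affine in a parameter $t$, with $|x_0'|\le|x_1'|=1$. Take a smooth cutoff $0\le\zeta\le1$ which vanishes for $|\cos x|\le\delta$ and equals one for $|\cos x|\ge2\delta$. For $2\le j\le5$ put $W=\prod_{k=1}^{j-1}\zeta(x_k)$.

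On the support of $W$, (9) gives $|x'_{k+1}|\ge\frac12\delta\epsilon|x'_k|$ for $1\le k<j$. Differentiating (9) gives, by induction, $|x_j''|\le C_\delta|x_j'|^2/\epsilon$. Also $|W'|\le C_\delta|x'_j|/\epsilon$. One integration by parts then yields, for a smooth probability density $\pi(t)$ on the line or the circle,

$$\Big|\int\pi\,We^{ix_j}\,dt\Big|\le C_\delta\Big(\epsilon^{-1}+\epsilon^{1-j}\int|\pi'|\,dt\Big).\tag{13}$$

The mean of $1-W$ is at most $C\delta$, since every $x_k$ is uniform. In each application below we let $\epsilon\to\infty$ and then $\delta\to0$.

For the first part of (12), freeze $x_0$ and the noise, and take $t=x_1$, which is uniform. The case $j=1$ gives zero exactly, and (13) covers the others.

For $P^5a$, let $t$ be the first noise term along $\mathbf e$. Then $\int|\pi'|\le C\epsilon^2$, so (13) gives $\|P^5a\|_1\to0$. This suffices because $|P^5a|\le1$.

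For $P^{*5}a$, run the chain backward and vary the most recent noise term along $\mathbf e$. If $\kappa=1$, (13) applies with $j=5$. If $\kappa=0$, then $x_{-1}$ is constant and $x_{-2}$ is affine, so it applies with $j=4$.

## 3. Escape from the critical regions

Put $r_k=1+\epsilon|\cos x_k|$, and for $R\ge1$ define the core

$$B_R=\{z:\ r_{-1},r_0,r_1\le R\}.$$

We shall prove that for every $\phi$ of zero mean, with $Q=Q(\phi)$, and for every $|g|\le1$,

$$\|\phi\|_1\le CQ^{1/2},\qquad \|\phi\|\le C\big(\epsilon s^{-1/2}+(\log\epsilon)^{3/2}\big)Q^{1/2},\tag{14}$$

$$\int_{B_R^c}|g\phi|\le C\big(\|g\|+R^{-1/4}+\epsilon^{-1/25}\big)Q^{1/2}.\tag{15}$$

The proof compares values of $\phi$ along paths made of iterations and small translations, in the manner of [15]. The growth of arcs is controlled as in the method of standard pairs [10].

*The good set.* Let $G=\{|\cos x_0|\ge\frac12,\ |\cos x_1|\ge\frac12\}$, which has area $4/9$. Put $k=3-\kappa$ and $G'=T^kG$, and let $\bar\phi$ be the mean of $\phi$ over $G'$. We first show that

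$$\int_G|\phi-\bar\phi|^2\le CQ.\tag{16}$$

Take $|t|,|t'|\le t_0=100h$. For $z\in G$, (9) shows that along the arc $T^2(z+t\mathbf e)$ the first coordinate changes by $O(1/\epsilon)$, while the second sweeps an interval longer than $4\pi$. For $z'\in G'$ the same is true of $T^{-k}(z'+t'\mathbf e)$, with the coordinates interchanged. The two arcs therefore meet on the torus.

Bound $|\phi(z)-\phi(z')|^2$ by the sum, over all meetings $\hat z$, of

$$2|\phi(z)-\phi(\hat z)|^2+2|\phi(z')-\phi(\hat z)|^2,$$

and integrate over $G\times G'$. For fixed $z$, the meetings are the preimages of $z'$ under

$$(t,t')\mapsto T^{k+2}(z+t\mathbf e)-t'\mathbf e.$$

The Jacobian of this mapping is $|\kappa x'_{5-\kappa}-x'_{4-\kappa}|\le C\epsilon^4$. Since $\epsilon^4t_0^2$ is constant, the area formula bounds the first contribution by

$$C\sup_{|t|\le t_0}\|\phi-\phi(T^2(\cdot+t\mathbf e))\|^2\le CQ,$$

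where (10) was used. By area preservation, the same bound on the Jacobian holds when $z'$ is fixed, so the second contribution is also at most $CQ$. Jensen's inequality now gives (16).

*Growth of arcs.* Call an arc $z(t)$ expanding at time $k$ if $x_k'\ne0$ and $|x'_{k-1}|\le|x_k'|$ along it. Its distortion is $\max|x_k'|/\min|x_k'|$. Its size is $\epsilon$ times the length swept by $x_k$.

There is a constant $L_*$ with the following property. If an expanding arc has distortion at most 2 and size $L\ge L_*$, then a fixed positive fraction of the values of $t$ enter $G$ within $C\log\epsilon$ further steps. If $L\ge\epsilon^{1/2}$, a bounded number of steps suffices.

To prove this, set $L_0=\min(L,2\pi\epsilon)$ and $L_{i+1}=\min(L_i^{9/8},2\pi\epsilon)$. At stage $i$ we cut the surviving arcs so that their sizes lie in $[L_i,2L_i]$. While $L_i<2\pi\epsilon$, we cut them further into pieces with sizes in $[L_i^{1/2},2L_i^{1/2}]$. We discard each piece containing a point with $\epsilon|\cos x_k|<L_i^{2/3}$, where $k$ is the current time. An arc meets a bounded number of the intervals on which this inequality holds. The fraction discarded is therefore at most $CL_i^{-1/3}$ times the distortion.

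On a retained piece, $x'_{k+1}/x_k'$ differs from $-\epsilon\cos x_k$ by at most 3. The latter has modulus at least $L_i^{2/3}$ and varies by at most $2L_i^{1/2}$. So the piece is expanding at time $k+1$. Its distortion is multiplied by at most $1+CL_i^{-1/6}$, and its new size is at least $\frac12L_i^{7/6}\ge L_{i+1}$.

If $L_*$ is large, $\sum L_i^{-1/6}$ is small. The distortion then stays below 3, and at least half of the values of $t$ survive until $L_i=2\pi\epsilon$. At that stage each arc sweeps a whole component of $\{|\cos x_k|\ge\frac12\}$. On this component $x_{k+1}$ winds many times with bounded distortion, so a fixed fraction lies in $G$. The number of stages is $O(\log\log\epsilon)$ in general, and is bounded if $L\ge\epsilon^{1/2}$.

*Segments.* Suppose that for every $z$ in a set $E$, a fixed fraction of the segment $z+t\mathbf e$, $|t|\le t_0$, enters $G$ within $m\ge1$ steps. Then

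$$\int_E|\phi-\bar\phi|^2\le C(t_0^2/\eta+m^3)\,Q.\tag{17}$$

Indeed, for each such $t$, with $z_t=z+t\mathbf e$, the quantity $\frac13|\phi(z)-\bar\phi|^2$ is at most

$$|\phi(z)-\phi(z_t)|^2+\sum_{j\le m}|\phi(z_t)-\phi(T^jz_t)|^2+\sum_{j\le m}\big(1_G|\phi-\bar\phi|^2\big)(T^jz_t).$$

Average over $t$, integrate over $z$, and use (10), (16) and $\|\phi-U^j\phi\|^2\le j^2Q$.

We apply (17) in three ways.

First, for any $z$, the segment with $t_0=L_*/\epsilon$ is expanding at time 0, with distortion 1 and size $2L_*$.

Second, if $r_0\ge R\ge\max(L_*,20)$, take $t_0=L_*/(\epsilon R)$. Then $r_0-5\le|x_1'|\le r_0+3$ along the segment. It is expanding at time 1, with distortion at most 2 and size at least $L_*$. The conditions $r_{\pm1}\ge R$ reduce to this one on replacing $\phi$ by $U^{\pm1}\phi$, at a cost $CQ$. These two applications give, for all $R\ge1$,

$$\int_{B_R^c}|\phi-\bar\phi|^2\le C\Big(\frac{\epsilon^2}{sR^2}+(\log\epsilon)^3\Big)Q.\tag{18}$$

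The case $R=1$ covers the whole torus, apart from a null set.

Third, on $E_0=\{r_0,r_1\ge\epsilon^{3/4}\}$ take $t_0=h$. Both $r_0$ and $r_1$ vary by $O(1)$ along the segment. It is therefore expanding at time 2, with distortion at most 2 and size at least $\epsilon^{1/2}$. Hence

$$\int_{E_0}|\phi-\bar\phi|^2\le CQ,\qquad\text{while}\qquad |E_0^c|\le C\epsilon^{-1/4}.\tag{19}$$

*Area of the core.* We claim that

$$|B_R|\le C\big(R^{3/2}\epsilon^{-2}+R^3\epsilon^{-3}\big).\tag{20}$$

We may suppose that $R/\epsilon$ is small. On $B_R$, each of $x_{-1},x_0,x_1$ is within $CR/\epsilon$ of $\pi/2+\pi\mathbb Z$. The relation $x_1-2x_0+x_{-1}=-\epsilon\sin x_0$ then puts $\epsilon\sin x_0$ within $CR/\epsilon$ of $\pi\mathbb Z$.

Write $x_0=\pm\pi/2+u$ and $\xi=\epsilon(1-\cos u)$. Then $0\le\xi\le CR^2/\epsilon$, and $\xi$ is within $CR/\epsilon$ of $\epsilon+\pi\mathbb Z$. In particular, $B_R$ is empty unless $\operatorname{dist}(\epsilon,\pi\mathbb Z)\le CR^2/\epsilon$.

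We have $|du|\le(\epsilon\xi)^{-1/2}|d\xi|$. The first two allowed intervals of $\xi$ contribute $CR^{1/2}/\epsilon$ to the measure of the allowed $x_0$. The others contribute at most

$$C\frac R\epsilon\sum_{1\le j\le CR^2/\epsilon}(\epsilon j)^{-1/2}\le C\frac{R^2}{\epsilon^2}.$$

Multiplying by the measure $CR/\epsilon$ of the allowed $x_{-1}$ gives (20).

*Summation.* For $R=1,2,4,\dots$ let $F_R=B_{2R}\setminus(B_R\cup E_0)$. Only $O(\log\epsilon)$ of these sets are nonempty. Use (20) for $R\le\epsilon^{11/12}$, and the bound on $|E_0^c|$ for larger $R$. This gives

$$|F_R|\big(\epsilon^2R^{-2}+(\log\epsilon)^3\big)\le C\big(R^{-1/2}+\epsilon^{-1/12}\big).$$

By (18) and the Schwarz inequality,

$$\int_{F_R}|\phi-\bar\phi|\le C\big(R^{-1/4}+\epsilon^{-1/24}\big)Q^{1/2}.$$

Summing, and using (19) on $E_0$, proves (15) with $\phi-\bar\phi$ in place of $\phi$. The case $g=1$, $R=1$ gives $\|\phi-\bar\phi\|_1\le CQ^{1/2}$. Since $\phi$ has zero mean, $|\bar\phi|\le CQ^{1/2}$. We may thus drop $\bar\phi$, and (14) and (15) follow.

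## 4. Invariant functions of the Hénon mapping

We need three properties of a function $\phi\in L^2(\mathbb R^2)$ with $\phi\circ H=\phi$.

*The function vanishes outside a fixed bounded set.* Orbits of (3) satisfy

$$X_{k+1}+X_{k-1}=2X_k+2X_k^2-2K.$$

If $|X_k|\ge\max(|X_{k-1}|,3+|K|)$, then $X_{k+1}\ge2|X_k|$. The same holds with time reversed. So every point with $\max(|X_{-1}|,|X_0|)\ge3+|K|$ escapes in at least one direction of time. Poincaré recurrence for the finite invariant measure $|\phi|^2dX\,dY$ shows that $\phi=0$ almost everywhere on this set.

Invariance of that measure also gives $\int(X^2-K)|\phi|^2=0$. Hence $\phi=0$ if $K\le0$, and then $\Phi=0$.

*If $\mathcal D(\phi)$ is finite, then $\phi\in\mathcal V$ and $\|\phi\|_{H^1}^2\le C\mathcal D(\phi)$.* Let $K>0$. The chain rule gives, in the sense of distributions,

$$\phi_Y=(\phi_X+\phi_Y)\circ H,\qquad 4X\phi_Y=\phi_X-\phi_X\circ H.$$

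If $\gamma>0$, the first identity bounds $\phi_Y$, and hence $\phi_X$.

If $\gamma=0$, the identities bound $\phi_Y-\phi_Y\circ H$ and $X\phi_Y$ in $L^2$. Composing with $H^{\pm1}$, we obtain bounds on $X_{\pm1}\phi_Y$. Since $2K=2X+2X^2-X_1-X_{-1}$, we obtain a bound on $\phi_Y$.

The support is bounded, so Poincaré's inequality bounds $\phi$ itself. Rellich's theorem now supplies the eigenfunctions $u_j$, which span the $L^2$ closure of $\mathcal V$. It also follows that $\Phi$ is finite and that $|\int\phi|^2\le\Phi\,\mathcal D(\phi)$ on $\mathcal V$.

*Any two functions $w,\phi\in\mathcal V$ satisfy*

$$w_X\phi_Y-w_Y\phi_X=0\quad\text{almost everywhere}.\tag{21}$$

We may take them real. Outside a set of arbitrarily small area, the Sobolev mapping $F=(w,\phi)$ agrees, together with its derivative, with a $C^1$ mapping [16]. If (21) failed, $F$ would therefore be injective and nonzero on a set $E$ of positive area.

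The set $\{F\ne0\}$ is bounded and invariant, so almost every point of $E$ returns to $E$. Since $F$ is invariant and injective on $E$, such a point is periodic. But no iterate of the polynomial mapping $H$ is the identity, so the periodic points have zero area. This proves (21).

## 5. Universal behavior of the diffusion coefficient

We treat $D$ and the characteristic function together. Fix a real $\theta$, on which the constants may now depend. Put

$$M=e^{i\theta ha},\qquad b=(M-1)/(i\theta h),$$

with $b=a$ if $\theta=0$. Let $\Pi$ subtract the mean. We seek $\chi$ of zero mean with

$$\chi-\Pi MP\chi=\Pi b,\qquad\text{and define}\qquad d=\tfrac14+\langle bP\chi\rangle.\tag{22}$$

For $\theta=0$ this is the equation of section 2, and $D=\rho/2+\epsilon^2d$. In finding the limit of $d$ we may pass to subsequences freely.

*Bounds on the solution.* Let $\chi$ be any function of zero mean, and put $r=\chi-\Pi MP\chi$. Then $\|\chi-r\|\le\|N\chi\|$, so $\mathcal E(\chi)\le2|\langle\bar r\chi\rangle|$. Moreover

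$$\chi-U\chi=r+\Pi(M-1)P\chi-U(1-N)\chi.$$

With (10), this gives

$$Q(\chi)\le C\big(\|r\|^2+|\langle\bar r\chi\rangle|+\theta^2h^2\|\chi\|^2\big).$$

By (14), $\|\chi\|^2\le C\epsilon^2Q(\chi)$, so the last term can be absorbed on the left. It follows that $\|\chi\|\le C\epsilon^2\|r\|$.

A contraction of a Hilbert space has the same fixed vectors as its adjoint. Hence $1-\Pi MP$ is invertible on functions of zero mean, and (22) has a unique solution. For this solution $|r|\le2$, so (14) gives $|\langle\bar r\chi\rangle|\le CQ^{1/2}$. Therefore

$$Q(\chi)\le C,\qquad \|\chi\|_1\le C,\qquad \|\chi\|\le C\epsilon.\tag{23}$$

In particular $\|\chi-P\chi-a\|=O(1/\epsilon)$. Iterating this relation and using (12), we find

$$d=\tfrac14+\langle g\chi\rangle+o(1),\qquad g=P^{*5}a.\tag{24}$$

Here $|g|\le1$ and $\|g\|\to0$. By (15), the complement of $B_R$ contributes at most $CR^{-1/4}+o(1)$ to $\langle g\chi\rangle$.

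*The contribution of the core.* If $s\to\infty$, then (14) and $|B_R|\le CR^2h$ give $\int_{B_R}|\chi|\to0$ for each $R$. If $\epsilon\operatorname{dist}(\epsilon,\pi\mathbb Z)\to\infty$, then $B_R$ is eventually empty. In both cases $d\to\frac14$.

In the remaining case $s$ has a finite limit and $\epsilon=\pi q+O(1/\epsilon)$ with $q$ an integer. We may assume that the parity of $q$ is fixed and that $\epsilon(\epsilon-\pi q)$ converges.

Divide the torus into four cells centered at the points $(y_c,x_c)$ with $y_c,x_c\in\{\pm\pi/2\}$. Magnify each by $1/\ell$, where $\ell=4/(\pi q)$. For fixed $R$, the core occupies a bounded part of each magnified cell. The normalized area element is $(\mu+o(1))h$ times the magnified one, where $\mu=4/\pi^2$.

By (23), $w_\epsilon=h\chi$ is bounded in $L^1$ and $L^2$ of each magnified cell. Let $w\in L^1\cap L^2$ be its weak limit there.

Taylor expansion shows that $T$ sends the cell $(y_c,x_c)$ to the cell $(x_c,(-1)^qy_c)$, and that the magnified mapping converges locally uniformly to an area-preserving quadratic diffeomorphism. The bound on $Q(\chi)$ implies that $w_\epsilon-Uw_\epsilon$ and $w_\epsilon-Pw_\epsilon$ tend to zero in $L^2$. So the limiting mappings carry the functions $w$ into one another, and $\int w$ is constant along each cycle of cells.

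The magnified noise tends to zero. Thus $g$ converges locally uniformly in each cell to the value of $a$ at the center visited five steps earlier.

If $q$ is odd, the cells form one cycle, on which these values sum to zero. Again $d\to\frac14$. This completes the proof that $d\to\frac14$ under the hypotheses of theorem 2(a).

If $q=2n$, two cells form a cycle on which the values sum to zero, and the other two are fixed. In the fixed cells we use the coordinates of [3],

$$x=\pm(\pi/2+\ell X),\qquad v=\pm\ell Y\pmod{2\pi}.$$

There $a\to a_\pm=\mp1$, and $T$ converges to $H$, taken at the limiting value of $K$. We conclude that

$$d\to\tfrac14+I,\qquad I=\lim\langle g\chi\rangle=\mu\sum_\pm a_\pm\int w_\pm,\qquad w_\pm\circ H=w_\pm.\tag{25}$$

The same argument gives $\langle(P^5a)\chi\rangle\to I$.

*The noise in the limit.* Using the magnified area, let

$$\mathcal B(\phi,\phi')=h^{-1}\int\phi\,(1-N)\phi'.$$

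This form is symmetric and nonnegative, and $\mathcal B(\bar w_\epsilon,w_\epsilon)\le C$ by (23). The magnified noise variance is $\eta/\ell^2=(s/16+o(1))h$. Hence $\mathcal B(\phi,\phi)\le C\mathcal D(\phi)$ for real $\phi\in H^1$ of compact support.

For smooth $\phi$ of compact support, Taylor's formula gives $h^{-1}(1-N)\phi\to(s/16)\mathcal A\phi$ in $L^2$, where

$$\mathcal A=-\tfrac12\big[(1-\gamma)\partial_X^2+\gamma(\partial_X+\partial_Y)^2\big].$$

The Schwarz inequality for $\mathcal B$ then gives $|\int w_\pm\mathcal A\phi|\le C\mathcal D(\phi)^{1/2}$. By Plancherel's theorem $\mathcal D(w_\pm)$ is finite, so $w_\pm\in\mathcal V$ by section 4. By density, for every real $\phi\in H^1$ of compact support in one of the two cells,

$$\mathcal B(w_\epsilon,\phi)\to\frac s{16}\,\mathcal D(w_\pm,\phi).\tag{26}$$

*The limiting equation.* Now let $K$ be fixed. Expanding $\epsilon\cos\ell X$, with $\epsilon=4/\ell+2K\ell$, we find in either cell

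$$T=H\circ\Xi,\qquad \Xi(X,Y)=(X,\,Y+h\,c_\epsilon(X)),$$

where $c_\epsilon\to c=16(KX^2-X^4/6)$ locally uniformly. The departure from $H$ is of the same order as the noise variance, so it must be examined.

Multiply (22) by a real $\phi\in\mathcal V$ and integrate over the magnified cell. The constants introduced by $\Pi$ are $O(1/\epsilon)$. Since $\phi\circ T=\phi\circ\Xi$, we obtain

$$\mathcal B(w_\epsilon,\phi)+\int Pw_\epsilon\,\frac{\phi\circ\Xi-\phi}h-i\theta\int b\,\phi\,Pw_\epsilon=\int b\,\phi+o(1).$$

The difference quotient converges in $L^2$ to $c\,\phi_Y$. If $\tilde c$ is a primitive of $c$, the second term therefore tends to

$$\int w\,c\,\phi_Y=-\int\tilde c\,(w_X\phi_Y-w_Y\phi_X).$$

This identity holds for smooth functions of compact support, and extends to $H^1$ by density. Its right side vanishes by (21). The departure from $H$ thus drops out, leaving

$$\frac s{16}\mathcal D(w_\pm,\phi)-i\theta a_\pm\int w_\pm\phi=a_\pm\int\phi.$$

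Taking $\phi=u_j$ gives $a_\pm\int w_\pm=\sum_jA_j/(\omega_j-i\theta a_\pm)$. By (25),

$$d\to\frac14+\frac8{\pi^2}\sum_j\frac{A_j\omega_j}{\omega_j^2+\theta^2}.\tag{27}$$

For $\theta=0$ this is $\frac14+128\Phi/(\pi^2s)$, which proves (6).

*Varying $K$.* Suppose only that $K\to K_*$, a finite value, and take $\theta=0$. The function $\psi=P^5\chi$ differs from $\chi$ by at most 5 everywhere, so $h\psi$ has the same limits $w_\pm$. Since $\psi-P\psi=P^5a$, (12) and (25) give

$$\mathcal E(\psi)=2\langle\psi P^5a\rangle-\|P^5a\|^2\to2I.$$

Apply $\mathcal B(h\psi,h\psi)\ge2\mathcal B(h\psi,\phi)-\mathcal B(\phi,\phi)$ with $N^2$ in place of $N$, which doubles the variance. Let $\phi$ be smooth and approximate $w_\pm$ in the two cells. The result is

$$I\ge\frac{\mu s}{16}\sum_\pm\mathcal D(w_\pm).$$

On the other hand, (25) and section 4 give $I^2\le2\mu^2\Phi(K_*)\sum_\pm\mathcal D(w_\pm)$. Hence

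$$0\le I\le\frac{128\,\Phi(K_*)}{\pi^2s}.\tag{28}$$

Together with the cases in which $d\to\frac14$, this proves (8) whenever $s$ is bounded away from zero. It also shows that $\liminf D/D_{ql}\ge1$ in that range.

## 6. The distribution of the velocity

We use the twisted transition operator, as in Nagaev's method [17]. The terms $\delta v_t$ contribute a variance at most $\tau\epsilon^{-2}$ to $V_\tau$, and may be omitted. For the remaining sum,

$$\mathsf E\Big[\exp\Big(i\theta h\sum_{j<t}a(z_j)\Big)F(z_t)\ \Big|\ z_0\Big]=(MP)^tF(z_0).$$

Put $F_\theta=1+i\theta h\chi$, so that $\|F_\theta-1\|=O(1/\epsilon)$ by (23). We have

$$\langle b\rangle=\tfrac14i\theta h+O(h^2),\qquad \langle MP\chi\rangle=i\theta h\langle bP\chi\rangle.$$

Equation (22) therefore gives

$$MPF_\theta=F_\theta-\nu,\qquad \nu=\theta^2h^2\big(d+O(h)\big),$$

where $\nu$ is a constant. Thus $\|MPF_\theta-(1-\nu)F_\theta\|=|\nu|\,\|F_\theta-1\|=o(h^2)$.

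The operator $MP$ is a contraction, and $|1-\nu|^t$ is bounded for $t=O(h^{-2})$. Summing the errors over $t=\tau h^{-2}+O(1)$ steps, we obtain

$$(MP)^t1\to\exp(-\tau\theta^2\lim d)\quad\text{in }L^2.$$

The limit is a constant function. Applying this result to successive time intervals shows that the joint characteristic function of the increments factorizes in the limit. With (27), this completes the proof of theorem 1. When $d\to\frac14$ it completes the proof of theorem 2(a).

The process (7) is the sum of a Brownian motion of variance $\tau/2$ and an independent symmetric jump process. Jumps of length $u$ have intensity

$$\frac4{\pi^2}\sum_jA_j\omega_j^2\,e^{-\omega_j|u|}\,du,\tag{29}$$

as follows from $\int(1-\cos\theta u)\,\omega^2e^{-\omega|u|}du=2\omega\theta^2/(\omega^2+\theta^2)$. A flight of length $\epsilon^3|u|$ lasts $\epsilon^2|u|$ steps, so (29) plays the role of the function $p(t)$ in [3].

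## 7. Weaker noise

We now drop the assumption $s\ge s_0$ and take $\theta=0$. Fix $\epsilon$ and $\gamma$, let $\eta'<\eta$, and mark quantities belonging to $\eta'$ with a prime.

Concavity of $1-e^{-2p}$ gives $Q'\ge(\eta'/\eta)Q$. The proof of invertibility in section 5 therefore applies at every noise level, and (11) remains valid. We claim that

$$\eta'\big(D'-\tfrac12\rho'\big)\le\eta\big(D-\tfrac12\rho\big).\tag{30}$$

For flows, the corresponding monotonicity follows from the Stieltjes representation of the diffusivity [18].

Subtracting the equations for $\chi$ and $\chi'$ gives $\chi-\chi'=U(N\chi-N'\chi')$. Taking norms,

$$\mathcal E(\chi)+\mathcal E'(\chi')=2\langle\chi\,(1-NN')\chi'\rangle.$$

For each Fourier mode with $p>0$,

$$\frac{2(1-e^{-p-p'})}{[(1-e^{-2p})(1-e^{-2p'})]^{1/2}}=\beta+\frac1\beta,\qquad \beta^2=\frac{\tanh(p/2)}{\tanh(p'/2)}\in[1,\eta/\eta'].$$

Modes with $p=0$ contribute nothing. With $\beta_0=(\eta/\eta')^{1/2}$, the Schwarz inequality gives

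$$\mathcal E+\mathcal E'\le(\beta_0+\beta_0^{-1})(\mathcal E\mathcal E')^{1/2}.$$

Hence $\mathcal E'\le\beta_0^2\mathcal E$, which is (30).

Suppose now that $s\to0$. Use (30) to compare with the variance $s_1\epsilon^{-4}$, where $s_1>0$ is fixed. The bound already proved gives

$$\limsup\ \eta\epsilon^2D\le\frac{s_1}4+\frac{128}{\pi^2}\Phi(K_*).$$

Letting $s_1\to0$ completes the proof of theorem 2(b).

For the lower bound, let $\phi$ be a real $T$-invariant Lipschitz function on the torus. Then $\langle a\phi\rangle=\langle\chi\,(1-N)\phi\rangle$. Since $(1-e^{-p})^2\le\frac12p\,(1-e^{-2p})$, the Schwarz inequality and (11) give

$$D\ge\frac{c\,\epsilon^2\langle a\phi\rangle^2}{\eta\,\|\nabla\phi\|^2}\tag{31}$$

with an absolute constant $c>0$.

To construct $\phi$ we use the KAM theorem in the following form [19]. Suppose that a smooth area-preserving mapping has an elliptic fixed point with no resonance of order at most four and with nonzero twist. Then an annulus around this point is smoothly foliated by closed curves $J=\text{const}$, and the curves with $J$ in a closed set $\mathcal C$ of positive measure are invariant. The same holds for all sufficiently $C^\infty$-close area-preserving mappings, with uniform bounds on the foliation and a uniform lower bound on the measure of $\mathcal C$.

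For $0<K<1$, the fixed point $(-\sqrt K,0)$ of $H$ is elliptic, with rotation angle $\alpha$ given by $\cos\alpha=1-2\sqrt K$. The resonances of orders four and three occur at $K=\frac14$ and $\frac9{16}$. The twist vanishes only when $\cos\alpha=-\frac14$ [20], that is, at $K=\frac{25}{64}$.

For any other $K\in(0,1)$, let $\phi(X,Y)$ be the measure of the set of $J\in\mathcal C$ whose curve encloses $(X,Y)$. This function is Lipschitz, invariant and compactly supported, and its integral is positive. Hence $\Phi(K)>0$.

The magnified standard mapping converges to $H$ in $C^\infty$ on compact sets, so the same construction applies to it. On the torus the resulting function has $|\langle a\phi\rangle|\ge h/C$ and $\|\nabla\phi\|\le C$. By (31), $D\ge1/(C\eta\epsilon^2)$ for every $\eta$. This bound is at least $\epsilon^2/C$ when $s\le1$, and for $s\ge1$ we already know that $\liminf D/D_{ql}\ge1$. With (8), theorem 2(c) follows.

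## 8. Conclusions

When the noise variance $\eta$ is of order $\epsilon^{-4}$ and $K$ is fixed, the diffusion coefficient of the standard mapping is asymptotic to

$$\frac{\epsilon^2}4+\frac{128}{\pi^2}\,\frac{\Phi(K)}{\eta\epsilon^2}.$$

This proves the decomposition proposed in [3] in the regime where its two parts compete, and supplies the coefficient. The function $\Phi$ is determined by the $H^1$ invariant functions of the Hénon mapping. No assumption about the stochastic region or the sticky layers around the islands is needed.

The same invariant functions determine the whole limiting distribution. On the time scale $\epsilon^4$ the velocity is a Brownian motion plus jumps with the universal intensity (29). It is non-Gaussian precisely when $\Phi(K)>0$.

For arbitrarily weak noise, the expression above is still an asymptotic upper bound. In particular, away from the first-order windows ($|K|\to\infty$), all accelerator modes together can raise $D$ above $(1+o(1))D_{ql}$ by only $o(1/(\eta\epsilon^2))$.

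Two questions are not settled here. When $\eta\epsilon^4\to0$ we have obtained the order of magnitude of $D$ for the values of $K$ in theorem 2(c), but we have not proved that the constant in (8) is attained. This would follow if the invariant functions of $H$ persisted under small area-preserving perturbations. We have also not treated the large-angle scattering model of [3].
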